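\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{question}{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\embedded}{\hookrightarrow}
\newcommand{\bodd}{b_{\mathrm{odd}}}

\title{An elementary proof of Kennard's theorem on the Hopf conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kennard proved that a closed, positively curved manifold of dimension $n\equiv 0\bmod 4$ has positive Euler characteristic if its symmetry rank is at least $2\log_2 n$. We give a short proof that uses no Steenrod operations, no periodicity, and no localization formula. The new step is to construct a map of nonzero degree from a complex projective space to a fixed-point component.
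\end{abstract}
\maketitle

Little is known about how positive sectional curvature restricts the topology of a closed manifold. A long-standing test case has been Hopf's conjecture that, in even dimensions, it forces the Euler characteristic to be positive. A counterexample has recently been announced \cite{GFL}. In the setting of Grove's symmetry program, however, where one assumes that the isometry group is large, the conjecture is true. Our purpose is to give a simple proof of the following result of this kind.

\begin{theorem}\label{main}
Let $M^n$ be a closed, positively curved Riemannian manifold, where $n$ is a positive multiple of four. If a torus of rank $r\geq 4$ acts effectively on $M$ by isometries, then $\chi(M)>0$. In particular, this holds if $r\geq 2\log_2 n$.
\end{theorem}

The last assertion is the main theorem of Kennard \cite{Ken}. It improved on bounds linear in $n$ (see, for example, \cite{PS}), and its proof rests on a four-periodicity theorem obtained from the Steenrod algebra. Building on that theorem, Kennard, Wiemeler, and Wilking \cite{KWW} showed that rank five suffices in all even dimensions, and Nienhaus \cite{Nie} lowered the rank to four. Nienhaus and Wulle \cite{NW} then reached rank three and removed the Steenrod operations. They work in $T^2$-equivariant cohomology, where the Atiyah--Bott localization formula and a study of zero divisors show that a Pontryagin class induces four-periodicity. They also outline a variant that uses a first Chern class and a reduction of finite isotropy groups.

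Thus Theorem \ref{main} is known, and \cite{NW} proves more. What we offer is a more elementary route to it, through the following statement. We write $\bodd$ for the sum of the odd Betti numbers.

\begin{theorem}\label{geometric}
Let a torus $T$ of rank at least three act effectively and isometrically on a closed, orientable, positively curved manifold $M$. Let $F$ be a component of $M^T$ of dimension $4m>0$. Then $F$ is a rational homology sphere, or there is a map $\C P^{2m}\to F$ of nonzero degree. In both cases, $\bodd(F)=0$.
\end{theorem}

The curvature assumption serves only to put us in the situation of the next theorem, which is purely topological.

\begin{theorem}\label{topological}
Let $S^1$ act smoothly and nontrivially on a closed, orientable manifold $A$. Let $F$ be a fixed-point component of dimension $4m>0$ such that $F\embedded A$ is $4m$-connected.
\begin{enumerate}
\item If $F$ is the entire fixed-point set, then $F$ is a rational homology sphere.
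\item Suppose that $q\notin F$ is a fixed point, and that $E\to A$ is an equivariant real vector bundle such that $S^1$ acts trivially on $E|_F$ and nontrivially on $E_q$. Then there is a map $\C P^{2m}\to F$ of nonzero degree.
\end{enumerate}
\end{theorem}

The idea for the second part is easy to describe. A path from $q$ to $F$ sweeps out a disk under the circle action. Connectedness lets us enlarge this disk, one complex dimension at a time, to an equivariant ball $D^{4m+2}\to A$ with center $q$ and boundary in $F$. The circle fixes $F$, so the boundary map factors through $\C P^{2m}$. The weights of $E_q$ then show that its degree is nonzero. The first part comes from the Gysin sequence.

These two arguments replace all of the equivariant cohomology in \cite{NW}, and the rest of our proof is borrowed. The passage from Theorem \ref{topological} to Theorem \ref{geometric} follows Nienhaus and Wulle, who in turn build on the splitting theorem of \cite{KWW}. In particular, the uses of the Sylvester--Gallai and Frankel theorems, the choice of $E$, and the idea of looking at $p_1(E)$ are in \cite{NW}. So is the conclusion of part (1), which is obtained there by localization. The link between $p_1$ and sums of squares of weights is older (see, for example, \cite[Proposition 2.1]{Des}). Finally, it is Kennard's strategy to enlarge a fixed-point component to a submanifold of dimension divisible by four and to return by Conner's inequality.

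\smallskip
Sections \ref{SECconnected} and \ref{SECdisconnected} contain the two parts of Theorem \ref{topological}. Theorems \ref{geometric} and \ref{main} are deduced in Sections \ref{SECgeometric} and \ref{SECmain}, and Section \ref{SECexample} closes with an example and a question.

\smallskip
Manifolds are connected, and homology and cohomology have real coefficients. An inclusion $F\embedded A$ is $h$-connected if every map $(D^i,\partial D^i)\to(A,F)$ with $i\leq h$ is homotopic, relative to $\partial D^i$, to a map into $F$. In this case $H^i(A,F)=0$ for $i\leq h$. We use without comment that a fixed-point component of an isometric torus action on a closed, orientable manifold is closed, orientable, totally geodesic, and of even codimension (see \cite{Kob}). Every smooth torus action is isometric for some metric.

\bigskip
\section{Connected fixed-point sets}\label{SECconnected}
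\bigskip

We first recall the Gysin sequence. Let $S^1$ act without fixed points on a manifold $Y$, let $\xi$ be the generating vector field, and choose an invariant one-form $\theta$ with $\theta(\xi)=1$. The invariant forms compute $H^*(Y)$. Those annihilated by the contraction $\iota_\xi$ are called basic, and we denote their cohomology by $H^*_b(Y)$. Contraction maps the invariant forms onto the basic forms, with right inverse $\omega\mapsto\theta\wedge\omega$. This gives exact sequences
\[H^{i+1}(Y)\stackrel{\iota_\xi}{\longrightarrow} H^i_b(Y)\stackrel{\cdot\, e}{\longrightarrow} H^{i+2}_b(Y),\qquad e=[d\theta],\]
which are compatible with restriction to invariant submanifolds. Let $j=j(Y)$ be the largest integer with $e^j\neq 0$. By exactness,
\begin{equation}\label{gysin}
e^{j}=\iota_\xi w\quad\text{for some nonzero } w\in H^{2j+1}(Y).
\end{equation}
The number $j(Y)$ is the cohomological index familiar from Borsuk--Ulam theorems (see \cite{FR}).

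\begin{proof}[Proof of Theorem \ref{topological}(1)]
Put $f=\dim F$, $f+2k=\dim A$, and $X=A\setminus F$. The circle has no fixed points in $X$. Poincar\'e--Lefschetz duality identifies the homology sequence of $(A,X)$ with the cohomology sequence of $(A,F)$. In particular,
\[H_i(X)\cong H^{f+2k-i}(A,F)=0\quad\text{for } i\geq 2k,\]
so $j(X)\leq k-1$ by \eqref{gysin}.

Let $\Sigma\subseteq X$ be the boundary of a small invariant normal disk at a point of $F$. It is a $(2k-1)$-sphere, so $j(\Sigma)=k-1$ by \eqref{gysin}. Hence $e^{k-1}\in H^*_b(X)$ has nonzero restriction to $\Sigma$. It follows that $j(X)=k-1$, and that the class $w\in H^{2k-1}(X)$ in \eqref{gysin} also has nonzero restriction to $\Sigma$. Therefore $[\Sigma]\neq 0$ in $H_{2k-1}(X)$.

Since $\Sigma$ bounds a disk in $A$, the boundary map $H_{2k}(A,X)\to H_{2k-1}(X)$ is nonzero. By duality, so is the coboundary map $\R\cong H^f(F)\to H^{f+1}(A,F)$. The restriction $H^f(A)\to H^f(F)$ therefore vanishes. Now if $0<i<f$, any two classes $x\in H^i(F)$ and $y\in H^{f-i}(F)$ extend to $A$, so $xy=0$. Poincar\'e duality on $F$ gives $H^i(F)=0$.
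\end{proof}

\bigskip
\section{Disconnected fixed-point sets}\label{SECdisconnected}
\bigskip

Let $A$, $F$, $q$, and $E$ be as in Theorem \ref{topological}(2). We let $S^1$ act on the unit ball $D^{2j}\subseteq\C^j$ by scalar multiplication.

\begin{lemma}\label{ball}
For $0\leq j\leq 2m+1$, there is a continuous equivariant map $\Phi_j\colon D^{2j}\to A$ with $\Phi_j(0)=q$ and $\Phi_j(\partial D^{2j})\subseteq F$.
\end{lemma}

\begin{proof}
The ball $D^0$ is a point, which we send to $q$. Suppose $\Phi_j$ is given and $j\leq 2m$. Since $F\embedded A$ is $4m$-connected, there is a homotopy $h_t$, relative to $\partial D^{2j}$, from $h_0=\Phi_j$ to a map $h_1$ into $F$. Define
\[\Phi_{j+1}\left(\lambda z,\ \lambda t\sqrt{1-|z|^2}\right)=\lambda\cdot h_t(z)\qquad\text{for }(\lambda,z,t)\in S^1\times D^{2j}\times[0,1].\]
Every point of $D^{2j+2}\subseteq \C^j\times\C$ has this form. If its last coordinate is nonzero, the point determines $(\lambda,z,t)$. Otherwise $t=0$ or $|z|=1$, and the right-hand side equals $\Phi_j(\lambda z)$. So $\Phi_{j+1}$ is a well defined, equivariant extension of $\Phi_j$. It is continuous because, by compactness, the parametrization is a quotient map. On $\partial D^{2j+2}$ we have $t=1$ or $|z|=1$, so the boundary maps into $F$.
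\end{proof}

\begin{proof}[Proof of Theorem \ref{topological}(2)]
Let $\Phi\colon S^{4m+1}\to F$ be the restriction of $\Phi_{2m+1}$ to the boundary. It is constant on orbits, so it induces a map
\[\phi\colon\C P^{2m}\to F.\]
As a map into $A$, $\Phi$ is equivariantly homotopic to the constant map $q$. Hence $\Phi^*E\cong S^{4m+1}\times E_q$ as equivariant bundles (see \cite[Proposition 1.3]{Seg}). We divide both sides by $S^1$. Since the action on $E|_F$ is trivial, we obtain
\[\phi^*(E|_F)\cong S^{4m+1}\times_{S^1}E_q\cong L^{w_1}\oplus\cdots\oplus L^{w_l}\oplus\R^d,\]
where $L$ is the Hopf line bundle and $w_1,\ldots,w_l$ are the nonzero weights of $E_q$. By assumption, $l\geq 1$. Writing $c=c_1(L)$, we have $p_1(L^{w_i})=w_i^2c^2$, and so
\[\phi^*\left(p_1(E|_F)^m\right)=\left(w_1^2+\cdots+w_l^2\right)^m c^{2m}\neq 0.\]
Thus $\phi^*$ is nonzero on $H^{4m}(F)$, which means that $\phi$ has nonzero degree.
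\end{proof}

\bigskip
\section{Proof of Theorem \ref{geometric}}\label{SECgeometric}
\bigskip

We need one result from geometry and one from combinatorics.

\begin{theorem}[Frankel \cite{Fra}, Wilking {\cite[Theorem 2.1]{Wil}}]\label{connectedness}
Let $N_1$ and $N_2$ be closed, embedded, totally geodesic submanifolds of a closed, positively curved manifold $N$. Suppose their codimensions satisfy $k_1\leq k_2$ and $k_1+k_2\leq\dim N$. Then $N_1\cap N_2$ is nonempty, and its inclusion into $N_2$ is $(\dim N-k_1-k_2)$-connected.
\end{theorem}

\begin{theorem}[Sylvester--Gallai, see \cite{AZ}]\label{SG}
If a finite subset of the real projective plane is not contained in a line, then some line contains exactly two of its points.
\end{theorem}

Fix $p\in F$, and consider the nonzero weights of $T$ on $T_pM$ as linear forms on the Lie algebra $\ft$. They span $\ft^*$ because the action is effective. For such a weight $\alpha$, let $V_\alpha\subseteq T_pM$ be the sum of the weight spaces belonging to nonzero real multiples of $\alpha$, and let $T_\alpha\subseteq T$ be the subtorus with Lie algebra $\ker\alpha$.

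\begin{proof}[Proof of Theorem \ref{geometric}]
Three independent weights span a projective plane in $\mathbb{P}(\ft^*)$. Applying Theorem \ref{SG} to the weights in this plane, we find independent weights $\alpha$ and $\beta$ such that every weight in their span is a multiple of one of them. We order them so that $a=\dim V_\alpha$ is at most $b=\dim V_\beta$.

Let $K$ be the identity component of $T_\alpha\cap T_\beta$. Let $A$, $B$, and $N$ be the fixed-point components through $p$ of $T_\alpha$, $T_\beta$, and $K$, respectively. They are $T$-invariant, and
\[T_pA=T_pF\oplus V_\alpha,\qquad T_pB=T_pF\oplus V_\beta,\qquad T_pN=T_pF\oplus V_\alpha\oplus V_\beta.\]
In $N$, the submanifolds $B$ and $A$ have codimensions $a\leq b$. By Theorem \ref{connectedness}, $A\cap B\embedded A$ is $4m$-connected. In particular, $A\cap B$ is connected. Since $F\subseteq A\cap B\subseteq M^T$, it follows that $A\cap B=F$.

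Choose a circle $S^1\subseteq T_\beta$ that is not contained in $K$. It generates $T_\beta$ together with $K$, and it generates $T$ together with $T_\alpha$. Hence $B$ is a component of $N^{S^1}$, and $F\neq A$ is a component of $A^{S^1}$. If $A^{S^1}=F$, then $F$ is a rational homology sphere by Theorem \ref{topological}(1).

Otherwise, choose $q\in A^{S^1}\setminus F$, and let $E$ be the normal bundle of $A$ in $N$. The circle acts trivially on $E_p=V_\beta$, and hence on $E|_F$, as $F$ is connected. Suppose it acted trivially on $E_q$. The component of $N^{S^1}$ through $q$ would then have dimension at least $b\geq a$. By Theorem \ref{connectedness} it would meet $B$, and so it would equal $B$. This gives $q\in A\cap B=F$, a contradiction. Theorem \ref{topological}(2) therefore provides a map $\phi\colon\C P^{2m}\to F$ of nonzero degree. By Poincar\'e duality, $\phi^*$ is injective, so $\bodd(F)=0$.
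\end{proof}

\bigskip
\section{Proof of Theorem \ref{main}}\label{SECmain}
\bigskip

The remaining ingredients are classical.

\begin{theorem}\label{classical}
Let a torus $T$ act isometrically on a closed Riemannian manifold $P$.
\begin{enumerate}
\item \textup{(Lefschetz, see \cite{Kob})} $\chi(P^T)=\chi(P)$.
\item \textup{(Conner \cite{Con})} $\bodd(P^T)\leq\bodd(P)$.
\item \textup{(Berger \cite{Ber})} If $P$ has even dimension and positive curvature, then $P^T\neq\emptyset$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem \ref{main}]
Let $T$ be the given torus. If $M$ is not orientable, the action lifts to the orientation cover, which has Euler characteristic $2\chi(M)$. So we may assume that $M$ is orientable. By parts (1) and (3) of Theorem \ref{classical}, it is enough to prove $\bodd(F)=0$ for each component $F$ of $M^T$. This is clear if $F$ is a point, and it follows from Theorem \ref{geometric} if $\dim F$ is a positive multiple of four.

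Suppose then that $\dim F\equiv 2\bmod 4$. The normal space of $F$ at a point $p$ has dimension $n-\dim F\equiv 2\bmod 4$. It is the direct sum of the distinct spaces $V_\alpha$, each of which has even dimension, so $\dim V_\alpha\equiv 2\bmod 4$ for some $\alpha$. The component $P$ of $M^{T_\alpha}$ containing $F$ then has dimension $\dim F+\dim V_\alpha\equiv 0\bmod 4$. Since $T_\alpha$ has rank $r-1\geq 3$, Theorem \ref{geometric} gives $\bodd(P)=0$. As $F$ is a component of $P^T$, Conner's inequality yields $\bodd(F)=0$.

The last assertion of the theorem follows because $2\log_2n\geq 4$ for $n\geq 4$.
\end{proof}

\bigskip
\section{An Example and a Question}\label{SECexample}
\bigskip

In the standard models, the map of Lemma \ref{ball} is a familiar one. Let $A=\HH P^{m+1}$ be the space of right lines in $\HH^{m+1}\oplus\HH$, and let $S^1$ act by left multiplication on the last summand. Take $F=\HH P^m$ and $q=[0:1]$. Viewing $\C^{2m+1}$ as a hyperplane in the right complex vector space $\HH^{m+1}$, we may choose
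\[\Phi_{2m+1}(z)=\left[\,\bar z:\sqrt{1-|z|^2}\,\right].\]
Up to complex conjugation, $\phi$ is then the restriction of the twistor fibration $\C P^{2m+1}\to\HH P^m$ to a hyperplane.

If $\dim F=4m+2$, our construction still produces a map $\C P^{2m+1}\to F$ from a second fixed point, but powers of $p_1$ no longer detect its degree. This is the only reason for the assumption $n\equiv 0\bmod 4$, and it suggests the following.

\begin{question}
In the setting of Theorem \ref{geometric}, let $F$ be a component of dimension $4m+2$ that is not a rational homology sphere. Is there a map $\C P^{2m+1}\to F$ of nonzero degree?
\end{question}

A positive answer would show that $F$ cannot have the rational cohomology ring of $S^2\times\HH P^m$ with $m\geq 1$, a case that is left open for $T^3$-actions in \cite{NW}.

\end{document}
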